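\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\dd}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Weak limits of K\"ahler metrics with scalar curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{scalar curvature, weak convergence, K\"ahler-Ricci flow, Lelong number.}
\subjclass[2020]{53C21, 53E30, 32W20.}

\begin{abstract}
In this paper, we prove that on a compact K\"ahler manifold a lower bound of the scalar curvature survives convergence in the sense of currents, on every open set where the limit is a K\"ahler metric. Such a bound also improves weak convergence to convergence in measure, unless the volume forms collapse. We only assume that the K\"ahler classes do not degenerate. This gives answers, for K\"ahler metrics, to Gromov's questions on weak limits and on almost flat tori.
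\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{Gr1} discovered that a lower bound of the scalar curvature is preserved under $C^0$-convergence of Riemannian metrics. Then Bamler \cite{Ba} gave a proof by the Ricci flow, which was extended to continuous limits by Burkhardt-Guim \cite{BG} and to Sobolev metrics by Jiang-Sheng-Zhang \cite{JSZ}. Gromov \cite{Gr1,Gr2} asked how much weaker the convergence can be, and he conjectured that tori with almost non-negative scalar curvature are close to flat tori in some weak sense. These questions, and the related problem of compactness under a lower bound of the scalar curvature, are discussed by Sormani \cite{So}. Convergence of distances is known to be the wrong notion, by the examples of Lee-Naber-Neumayer \cite{LNN}, Lee-Topping \cite{LT} and Kazaras-Xu \cite{KX}. The positive results known to us assume that the metrics are close pointwise or in a Sobolev norm, or that their entropy is almost Euclidean \cite{LNN}.

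For K\"ahler metrics there is a much weaker topology, that of currents, in which every sequence with bounded classes has a convergent subsequence. The K\"ahler-Ricci flow is well suited to it. Guedj-Zeriahi \cite{GZ1} ran the flow from any current with zero Lelong numbers, Di Nezza-Lu \cite{DL} proved uniqueness and stability, and Liu-Zhang-Zhang \cite{LZZ} carried the theory over to conical singularities. On the geometric side, Chu-Lee \cite{CL} used the flow to show that non-collapsing K\"ahler tori with almost non-negative scalar curvature converge weakly to flat tori. Recently, Guo-Song-Sturm \cite{GSS} studied limits of K\"ahler metrics with a lower bound of the Ricci curvature and an $L^p$-bound of the volume form.

In this paper, motivated by the estimates in \cite{LZZ}, we answer the above questions for K\"ahler metrics on a fixed compact manifold. We assume nothing about the potentials, the volume forms or the singularities of the limit.

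Let $X$ be a compact connected K\"ahler manifold of complex dimension $n$, and write $R(\omega)=\tr_\omega\Ric(\omega)$. The first main result is the following.

\begin{thm}\label{closed}
Let $\kappa$ be a continuous function on $X$, and let $\omega_j$ be K\"ahler metrics with $R(\omega_j)\geqslant\kappa-\ve_j$, where $\ve_j\to0$. Assume that $\omega_j$ converges in the sense of currents to a current $T$ whose class is K\"ahler. If $T$ is a smooth K\"ahler metric on an open set $U\subset X$, then
\[
R(T)\geqslant\kappa\quad\text{on }U,
\]
and $\omega_j\to T$ in $L^1_{loc}(U)$.
\end{thm}

\begin{rem}
If $U=X$, the class of $T$ is automatically K\"ahler. If moreover $\kappa$ is constant and the $\omega_j$ are cohomologous, the inequality can also be deduced from the stability theorem in \cite{DL} and the maximum principle. That argument only sees $\min\kappa$, and it does not apply when $T$ has positive Lelong numbers.
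\end{rem}

Gromov's theorem is local. Theorem \ref{closed} is not, although its conclusion is pointwise.

\begin{pro}\label{local}
Let $n\geqslant2$. Every K\"ahler metric defined near the closed unit ball of $\mathbb C^n$ is the limit on the open ball, in the sense of currents, of Ricci-flat K\"ahler metrics.
\end{pro}

The second main result is a compactness theorem. For a closed positive $(1,1)$-current $T$, we denote its absolutely continuous part by $T_{\ac}$ and its non-pluripolar Monge-Amp\`ere measure by $\langle T^n\rangle$. Convergence in measure refers to a fixed smooth volume form.

\begin{thm}\label{compact}
Let $\omega_j$ be K\"ahler metrics on $X$ with $R(\omega_j)\geqslant-K$, whose classes lie in a compact subset of the K\"ahler cone. Pass to any subsequence which converges to a current $T$. Then the following hold.
\begin{enumerate}
\item $\langle T^n\rangle=T_{\ac}^n$, and $\omega_j^n\to T_{\ac}^n$ in measure.
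\item Either $T_{\ac}^n=0$ almost everywhere, or $T_{\ac}$ is positive definite almost everywhere and $\omega_j\to T_{\ac}$ in measure.
\item If $T$ has zero Lelong numbers, then the second case occurs and $\omega_j^n\to T^n_{\ac}$ in $L^1(X)$.
\end{enumerate}
\end{thm}

The first case in (2) occurs for the pull-backs of the round metric on $\mathbb{P}^1$ by dilations. For tori, and for all Calabi-Yau manifolds, we obtain a quantitative stability theorem.

\begin{thm}\label{stable}
Let $\omega_0$ be a Ricci-flat K\"ahler metric on $X$. There is a constant $C$ such that every K\"ahler metric $\omega\in[\omega_0]$ with $R(\omega)\geqslant-\ve$ for some $\ve\geqslant0$ satisfies
\[
\omega^n\geqslant e^{-C\ve}\omega_0^n\quad\text{on }X,\qquad \int_X|\omega-\omega_0|_{\omega_0}\,\omega_0^n\leqslant C\sqrt\ve .
\]
The constant is uniform when $[\omega_0]$ varies in a compact subset of the K\"ahler cone.
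\end{thm}

\begin{rem}
The linear rate in the first inequality is optimal, as one sees from $\omega_0+s\dd f$ with $s\to0$. All our results concern the metric tensors on a fixed complex manifold. We make no claim about intrinsic flat convergence, or about non-K\"ahler metrics.
\end{rem}

Our method comes from \cite{LZZ} and its predecessors \cite{GZ1,DL}. There, the volume form of the flow from a potential $\varphi_0$ is bounded by $e^{(C-\varphi_0)/t}$, so that the theorems of Skoda and Ko{\l}odziej give estimates which are uniform in the approximation of $\varphi_0$. The potential is bounded from below by a subsolution of the form $(1-At)\varphi_0+tv+nt\log t$, where $v$ solves an auxiliary Monge-Amp\`ere equation. We apply this idea to one implicit step of the flow,
\begin{equation}\label{step}
\frac{\omega_{j,t}-\omega_j}{t}=-\Ric(\omega_{j,t}),
\end{equation}
which is a step of Rubinstein's Ricci iteration \cite{Ru}. A lower bound of $R(\omega_j)$ makes the explicit step $\omega_j-t\Ric(\omega_j)$ a supersolution of \eqref{step}. Hence $\omega_j^n$ is bounded from below by a quantity which is stable under weak convergence. The main difficulty is that $T$ may have positive Lelong numbers, so that Skoda's theorem is not available. We overcome it by replacing the potentials with a second sequence, which converges in capacity and is exponentially close to the first one.

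Section \ref{pre} collects the results of pluripotential theory that we use. In section \ref{est} we derive the estimates for \eqref{step}. We prove Theorem \ref{compact} in section \ref{comp}, and then Theorem \ref{closed} and Proposition \ref{local} in section \ref{semi}. The last section contains the proof of Theorem \ref{stable}.

\section{Preliminaries}\label{pre}

In this section, we fix a K\"ahler metric $\omega_0$ and write $dV=\omega_0^n$ and $V=\int_XdV$. We use the following known results, for which \cite{GZ2} is a general reference.

\medskip
\noindent(P1) \emph{Compactness and Hartogs' lemma.} Fix $A>0$. Every $A\omega_0$-psh function $v$ satisfies $\sup_Xv\leqslant V^{-1}\int_Xv\,dV+C$. A sequence of such functions which is bounded from above either tends uniformly to $-\infty$ or has an $L^1$-convergent subsequence. If $v_j\to v$ in $L^1$ and $f$ is continuous on a compact set $L$, then $\limsup_j\sup_L(v_j-f)\leqslant\sup_L(v-f)$.

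\medskip
\noindent(P2) \emph{Uniform Skoda theorem} \cite{Sk,Ze}. There is $a>0$ such that $\int_Xe^{-av}dV\leqslant C$ for all $A\omega_0$-psh functions $v$ with $\sup_Xv=0$. If smooth $A\omega_0$-psh functions $v_j$ converge in $L^1$ to a function with zero Lelong numbers, then $\sup_j\int_Xe^{-kv_j}dV<\infty$ for every $k>0$.

\medskip
\noindent(P3) \emph{Ko{\l}odziej's estimate} \cite{Ko}. If $0\leqslant g\in L^2$ and $\int_Xg\,dV=V$, then $(\omega_0+\dd v)^n=g\,dV$ has a unique continuous $\omega_0$-psh solution with $\sup_Xv=0$, and $v\geqslant-C(\|g\|_{L^2})$. If $g$ is smooth and positive on a closed coordinate ball, then the psh solution of $(\dd v)^n=g\,dV$ with zero boundary values is smooth \cite{CKNS} and satisfies $-C\|g\|_{L^2}^{1/n}\leqslant v\leqslant0$.

\medskip
\noindent(P4) \emph{Comparison principle.} If $\beta$ is K\"ahler and $u,b$ are bounded and $\beta$-psh, then
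\[
\int_{\{u<b\}}(\beta+\dd b)^n\leqslant\int_{\{u<b\}}(\beta+\dd u)^n .
\]
For $k>0$ and smooth $\phi$, the equation $(\beta+\dd u)^n=e^{k(u-\phi)}dV$ has a smooth solution \cite{Au,Ya}. By the comparison principle, every bounded $\beta$-psh function $b$ with $(\beta+\dd b)^n\geqslant e^{k(b-\phi)}dV$ satisfies $b\leqslant u$.

\medskip
\noindent(P5) \emph{Lower semicontinuity.} Let $\beta$ be K\"ahler, and let bounded $\beta$-psh functions $\psi_j$ converge in capacity to a $\beta$-psh function $\varphi$. If $O$ is open and $f$ is continuous, then
\[
\liminf_j\int_{O\cap\{\psi_j>f\}}(\beta+\dd\psi_j)^n\geqslant\int_{O\cap\{\varphi>f\}}\langle(\beta+\dd\varphi)^n\rangle .
\]
This is \cite[Theorem 2.6]{DDL} applied to the test functions $\chi\min\{1,N(\psi_j-f)_+\}$, where $\chi\nearrow\mathbf 1_O$ and $N\to\infty$.

\medskip
The next inequality is well known.

\begin{lem}\label{ac}
Every closed positive $(1,1)$-current $T$ satisfies $T_{\ac}^n\leqslant\langle T^n\rangle$.
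\end{lem}

\begin{proof}
Let $f$ be a local potential of $T$ and let $f_s\searrow f$ be its mollifications. Then $\dd f_s\to T_{\ac}$ almost everywhere. Let $h:\mathbb R\to[0,1]$ be continuous, increasing and zero near $-\infty$. By Bedford-Taylor \cite{BT}, $h(f_s)(\dd f_s)^n\to h(f)\langle T^n\rangle$ weakly. Fatou's lemma gives $h(f)T_{\ac}^n\leqslant h(f)\langle T^n\rangle$, and we let $h\nearrow1$.
\end{proof}

We also need a version for sequences of the attenuation of singularities due to Kiselman \cite{Ki} and Demailly \cite{De}. The gluing follows B{\l}ocki-Ko{\l}odziej \cite{BK}. Lelong numbers are normalized so that $\log|z|$ has Lelong number $1$.

\begin{lem}\label{att}
Let $\theta_j\to\theta$ in $C^\infty$ be closed real $(1,1)$-forms, and let $v_j$ be smooth $\theta_j$-psh functions converging in $L^1$ to a $\theta$-psh function $v$. For small $c>0$ there are bounded quasi-psh functions $v_j^c$ with the following properties, where $C$ is independent of $j$ and $c$.
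\begin{enumerate}
\item $\theta_j+\dd v_j^c\geqslant-Cc\,\omega_0$ and $v_j-Cc\leqslant v_j^c\leqslant\sup_Xv_j+Cc$.
\item For every $k>0$, $\ \lim_{c\to0}\sup_j\int_X\big(e^{k|v_j^c-v_j|}-1\big)dV=0$.
\item Let $E_c(v)$ be the set where the Lelong number of $v$ is at least $c$. For every compact $L\subset X\setminus E_c(v)$ there is $M=M(c,L)$ such that $v_j^c\geqslant\max\{v-Cc,-M\}$ on $L$ for all large $j$.
\end{enumerate}
\end{lem}

\begin{rem}
By Siu's theorem \cite{Si}, $E_c(v)$ is a proper analytic subset of $X$.
\end{rem}

\begin{proof}[Proof of Lemma \ref{att}]
Take finitely many coordinate balls $\{|z_a|\leqslant3\}$ such that the balls $\{|z_a|<1\}$ cover $X$. On them write $\theta_j=\dd h_{a,j}$, where $h_{a,j}\to h_a$ smoothly. For $|z_a(p)|\leqslant2$ define
\[
m_{a,j}(p,r)=\sup_{|z_a-z_a(p)|\leqslant r}(v_j+h_{a,j}),\qquad
v_{a,j}(p)=\inf_{0<r\leqslant c}\Big\{m_{a,j}(p,r)+c\log\frac cr\Big\}-h_{a,j}(p).
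\]
The function $m_{a,j}(p,|\zeta|)$ is psh in $(p,\zeta)$. So it is convex in $\log r$, and $v_{a,j}$ is $\theta_j$-psh by Kiselman's minimum principle. Moreover $v_j\leqslant v_{a,j}\leqslant\sup_Xv_j+Cc$.

A ball of radius $r$ about $p$ in one chart contains the ball of radius $r/C$ about $p$ in another, and $h_{a,j}$ oscillates by at most $Cc$ on it. Hence $|v_{a,j}-v_{b,j}|\leqslant C_1c$ on overlaps. We put
\[
v_j^c(p)=\max_{a:\,|z_a(p)|<2}\big\{v_{a,j}(p)-C_1c\,|z_a(p)|^2\big\}.
\]
The term with index $a$ does not achieve the maximum near $\{|z_a|=2\}$. This proves (1), and also $|v_j^c-v_{a,j}|\leqslant Cc$.

For (2), let $f=v_j+h_{a,j}$, which is psh and bounded in $L^1$, and let $f_s$ be its mollification at scale $s$. Then $f\leqslant f_s$, $\int(f_s-f)\leqslant Cs^2$ and $|\nabla f_s|\leqslant Cs^{-2n-1}$. Taking $s=r^{1/(2n+3)}$, we get
\[
\int_{\{|z_a|\leqslant2\}}\big(m_{a,j}(\cdot,r)-f\big)dV\leqslant Cr^\gamma,\qquad\gamma=\frac2{2n+3}.
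\]
For $\lambda>0$ and $r=ce^{-\lambda/c}$ we have $v_{a,j}-v_j\leqslant m_{a,j}(\cdot,r)-f+\lambda$. So the set $\{v_{a,j}-v_j>2\lambda\}$ has volume at most $C\lambda^{-1}e^{-\gamma\lambda/c}$. Using this bound for $\lambda\geqslant\sqrt c$, we obtain (2).

For (3), let $x\notin E_c(v)$, choose $a$ with $|z_a(x)|<1$, and define $m_a$ from $v+h_a$ in the same way. Then $m_a(p,r)$ is finite and continuous for $r>0$. By Hartogs' lemma and the $L^1$-convergence, $m_{a,j}(\cdot,r)\to m_a(\cdot,r)$ locally uniformly. As $r\to0$, the difference $m_a(x,er)-m_a(x,r)$ tends to the Lelong number of $v$ at $x$. So there is $r_0<c/e$ such that
\[
m_{a,j}(p,er_0)-m_{a,j}(p,r_0)<c
\]
for $p$ near $x$ and large $j$. By convexity, the infimum defining $v_{a,j}(p)$ can be taken over $r\geqslant r_0$. Therefore, for $p$ near $x$ and large $j$,
\[
v_{a,j}(p)\geqslant m_{a,j}(p,r_0)-h_{a,j}(p)\geqslant m_a(p,r_0)-h_a(p)-c .
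\]
The right hand side is continuous and at least $v(p)-c$. Covering $L$ by finitely many such neighborhoods proves (3).
\end{proof}

\section{Estimates}\label{est}

In this section and the next two, $\omega_j\to T$ in the sense of currents, $R(\omega_j)\geqslant-K$, and $[T]$ is K\"ahler. We choose $\omega_0\in[T]$ and smooth forms $\theta_j\in[\omega_j]$ with $\theta_j\to\omega_0$ in $C^\infty$. Write
\[
\omega_j=\theta_j+\dd\varphi_j,\qquad T=\omega_0+\dd\varphi,\qquad\sup_X\varphi_j=\sup_X\varphi=0,\qquad\omega_j^n=e^{F_j}dV.
\]
Then $\varphi_j\to\varphi$ in $L^1$. For small $t>0$ and large $j$, the form $\theta_{j,t}=\theta_j-t\Ric(\omega_0)$ is K\"ahler. Let $u_{j,t}$ be the smooth solution of
\begin{equation}\label{MA}
(\theta_{j,t}+\dd u_{j,t})^n=e^{F_{j,t}}dV,\qquad F_{j,t}=\frac{u_{j,t}-\varphi_j}{t}.
\end{equation}
Then $\omega_{j,t}=\theta_{j,t}+\dd u_{j,t}$ solves \eqref{step}. The explicit step has the potential $G_{j,t}=\varphi_j+tF_j$, that is,
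\begin{equation}\label{explicit}
\theta_{j,t}+\dd G_{j,t}=\omega_j-t\Ric(\omega_j).
\end{equation}

The scalar curvature enters only through the following lemma. It is a variant of the maximum principle for $F+C\varphi$ used by Chen-Cheng \cite{CC}.

\begin{lem}\label{super}
Let $b$ be smooth near a point $y$. If $G_{j,t}-b$ has a local minimum at $y$ and $\beta=\theta_{j,t}+\dd b$ is semi-positive at $y$, then
\[
\beta^n\leqslant e^{F_j-tR(\omega_j)}dV\quad\text{at }y.
\]
In particular, on $X$,
\begin{equation}\label{key}
F_j\geqslant F_{j,t}-Kt,\qquad\text{that is,}\qquad G_{j,t}\geqslant u_{j,t}-Kt^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{explicit}, $0\leqslant\beta\leqslant\omega_j-t\Ric(\omega_j)$ at $y$. The arithmetic-geometric mean inequality gives
\[
\frac{\beta^n}{\omega_j^n}\leqslant\Big(1-\frac tnR(\omega_j)\Big)^n\leqslant e^{-tR(\omega_j)}.
\]
For \eqref{key}, take $b=u_{j,t}$ and let $y$ be a minimum point of $G_{j,t}-u_{j,t}=t(F_j-F_{j,t})$.
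\end{proof}

Next, we bound $u_{j,t}$ from above.

\begin{lem}\label{upper}
Let $f$ be continuous with $f>\varphi$ on $X$. Then there are $t_0>0$ and $j_0$ such that $u_{j,t}<f$ for all $t\leqslant t_0$ and $j\geqslant j_0$.
\end{lem}

\begin{proof}
We have $\int_X(u_{j,t}-\varphi_j)_+dV\leqslant t\int_Xe^{F_{j,t}}dV\leqslant Ct$. So the functions $u_{j,t}$ are uniformly bounded from above, and every $L^1$-cluster point as $(j,t)\to(\infty,0)$ is at most $\varphi$. The lemma follows from (P1).
\end{proof}

In general $\varphi_j$ does not converge in capacity, and $e^{-\varphi_j/t}$ is not bounded in $L^1$. The following sequence is the substitute for both properties.

\begin{pro}\label{companion}
There are bounded quasi-psh functions $\psi_j$ and numbers $\delta_j\to0$ such that:
\begin{enumerate}
\item $\theta_j+\dd\psi_j\geqslant-\delta_j\omega_0$ and $\varphi_j-\delta_j\leqslant\psi_j\leqslant\delta_j$;
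\item $\int_X\big(e^{k|\psi_j-\varphi_j|}-1\big)dV\to0$ for every $k>0$;
\item $\psi_j\to\varphi$ in capacity;
\item if $\varphi$ is smooth near a compact set $L$, then $\psi_j\geqslant\varphi-\delta_j$ on $L$ for large $j$.
\end{enumerate}
\end{pro}

\begin{proof}
For large $i$, the set $E_{1/i}(\varphi)$ is compact and pluripolar. Choose an open neighborhood $W_i$ of it which has capacity at most $1/i$ and lies within distance $1/i$ of it. By Lemma \ref{att}, $\varphi_j^{1/i}\geqslant\varphi-C/i$ on $X\setminus W_i$ for all large $j$. Choose $i(j)\to\infty$ so slowly that this holds with $i=i(j)$, and put $\psi_j=\varphi_j^{1/i(j)}$ and $\delta_j=C/i(j)$.

Then (1) and (2) follow from Lemma \ref{att}. Property (4) holds because $L\cap W_i=\emptyset$ for large $i$. For every $s>0$, the capacity of $\{\psi_j<\varphi-s\}$ tends to $0$ by construction. Since $\psi_j\to\varphi$ in $L^1$, the same is true of $\{\psi_j>\varphi+s\}$, by Hartogs' lemma and the quasi-continuity of $\varphi$. This proves (3).
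\end{proof}

We will compare potentials in slightly different classes. Let $0<\tau<\frac12$, let $\beta$ be a closed form with $(1-\tau)\omega_0\leqslant\beta\leqslant(1+\tau)\omega_0$, let $u$ be smooth and $\beta$-psh, and let $\psi$ be bounded and $(1+\tau)\omega_0$-psh. The measure $((1+\tau)\omega_0+\dd u)^n-(\beta+\dd u)^n$ is positive, with mass at most $C_0\tau$, where $C_0=C_0(n,V)$. So (P4) gives
\begin{equation}\label{mass}
\int_{\{u<\psi\}}\big((1+\tau)\omega_0+\dd\psi\big)^n\leqslant\int_{\{u<\psi\}}(\beta+\dd u)^n+C_0\tau .
\end{equation}

Now we bound $u_{j,t}$ from below. The subsolution is modelled on the one in \cite{DL,LZZ}. The use of positive mass to find a K\"ahler current goes back to Darvas-Di Nezza-Lu \cite{DDL}.

\begin{pro}\label{lower}
Assume that $\langle T^n\rangle\neq0$. After passing to a subsequence, there are constants $A,C,t_0>0$, a proper analytic set $Z\subset X$ and quasi-psh functions $\rho_j$ with the following properties. On each compact subset of $X\setminus Z$, the functions $\rho_j$ are uniformly bounded from below. For each $t\in(0,t_0)$ and all $j\geqslant j(t)$,
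\begin{equation}\label{barrier}
u_{j,t}\geqslant(1-At)\psi_j+At\rho_j+nt\log t-Ct\quad\text{on }X .
\end{equation}
\end{pro}

\begin{proof}
Let $m=\int_X\langle T^n\rangle$. Fix $\tau\in(0,\frac12)$ with $C_0\tau\leqslant m/4$, and then fix $A>0$ with
\begin{equation}\label{A}
\frac{A\tau}4\omega_0-\Ric(\omega_0)\geqslant2\omega_0 .
\end{equation}
For large $j$, let $w_j$ be the smooth solution of
\begin{equation}\label{w}
\Big(\theta_j-\frac\tau2\omega_0+\dd w_j\Big)^n=e^{8A(w_j-\varphi_j)}dV .
\end{equation}

We claim that $\sup_Xw_j$ is bounded. The upper bound follows from Jensen's inequality and (P1). By \eqref{mass} and Proposition \ref{companion}(2), there is $\sigma>0$ such that, for large $j$,
\[
\int_{\{w_j<\psi_j-\sigma\}}\big((1+\tau)\omega_0+\dd\psi_j\big)^n\leqslant e^{-8A\sigma}\int_Xe^{8A(\psi_j-\varphi_j)}dV+C_0\tau\leqslant\frac m2 .
\]
Choose $M$ with $\int_{\{\varphi>-M\}}\langle T^n\rangle>m/2$. By (P5), the same measure gives mass larger than $m/2$ to $\{\psi_j>-M\}$ for large $j$. Thus there is a point where $w_j\geqslant\psi_j-\sigma>-M-\sigma$, which proves the claim.

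After passing to a subsequence, $w_j\to w$ in $L^1$. Apply Lemma \ref{att} to $w_j$ and the forms $\theta_j-\frac\tau2\omega_0$, with a fixed small $c$. Put $\rho_j=w_j^c$ and $Z=E_c(w)$. Then $\rho_j$ is locally uniformly bounded from below outside $Z$, and
\begin{equation}\label{rho}
\theta_j+\dd\rho_j\geqslant\frac\tau4\omega_0,\qquad\int_Xe^{4A(\rho_j-\varphi_j)}dV\leqslant C .
\end{equation}
The second inequality follows from Lemma \ref{att}(2), equation \eqref{w} and the Cauchy-Schwarz inequality.

Fix a small $t<1/A$ and put
\[
g=\exp\Big(\frac{1-At}{t}(\psi_j-\varphi_j)+A(\rho_j-\varphi_j)\Big).
\]
By \eqref{rho} and Proposition \ref{companion}(2), $\|g\|_{L^2}\leqslant C$ for $j\geqslant j(t)$, with $C$ independent of $t$. By (P3), there are $a\in[C^{-1},1]$ and an $\omega_0$-psh function $v$ such that
\[
(\omega_0+\dd v)^n=a(1+g)dV,\qquad-C\leqslant v\leqslant0 .
\]
We consider
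\[
b=(1-At)\psi_j+At\rho_j+tv+t\log(at^n).
\]
When $\delta_j\leqslant t$, the inequalities \eqref{A} and \eqref{rho} give
\[
\theta_{j,t}+\dd b\geqslant-\delta_j\omega_0+2t\omega_0+t\dd v\geqslant t(\omega_0+\dd v).
\]
Hence
\[
(\theta_{j,t}+\dd b)^n\geqslant at^ng\,dV\geqslant at^nge^v\,dV=e^{(b-\varphi_j)/t}dV .
\]
So $b$ is a subsolution of \eqref{MA}, and $b\leqslant u_{j,t}$ by (P4). This is \eqref{barrier}.
\end{proof}

\section{Compactness}\label{comp}

In this section, we prove Theorem \ref{compact}. It suffices to show that every subsequence has a further subsequence with the stated properties. By (P1) and a diagonal argument, we may therefore assume that $\varphi_j\to\varphi$ almost everywhere and that, for each small $t$ of the form $1/i$ with $i\in\mathbb N$, the functions $u_{j,t}$ converge almost everywhere, possibly to $-\infty$. Only such $t$ are used below. Put
\[
F_{\infty,t}=\lim_jF_{j,t},\qquad F_*=\liminf_jF_j .
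\]
By Fatou's lemma, $e^{F_*}$ is integrable. By \eqref{key},
\begin{equation}\label{keylimit}
F_{\infty,t}\leqslant F_*+Kt\quad\text{almost everywhere.}
\end{equation}

\begin{pro}\label{density}
There holds $\langle T^n\rangle\leqslant e^{F_*}dV$.
\end{pro}

\begin{proof}
Let $L$ be compact and let $O\supset L$ be open. Choose a smooth function $\chi:X\to[-1,1]$ with $\chi=1$ on an open neighborhood $O'$ of $L$ and $\chi=-1$ outside $O$. Given $\tau\in(0,\frac12)$, choose $\delta>0$ with $\delta\dd\chi\geqslant-\frac\tau2\omega_0$. The function $\varphi$ is a decreasing limit of continuous functions, and $\langle T^n\rangle$ puts no mass on $\{\varphi=-\infty\}$. So there is a continuous $f>\varphi$ such that
\[
\int_{\{\varphi\leqslant f-\delta\}}\langle T^n\rangle\leqslant\tau .
\]

Let $t$ be small and $j$ be large, so that $u_{j,t}<f$ by Lemma \ref{upper}. Then the set
\[
\Sigma_j=\{u_{j,t}<\psi_j+\delta\chi\}
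\]
contains $O'\cap\{\psi_j>f-\delta\}$. Applying \eqref{mass} with $\beta=\theta_{j,t}$ and $\psi=\psi_j+\delta\chi$, we get
\begin{equation}\label{sigma}
\int_{O'\cap\{\psi_j>f-\delta\}}\big((1+\tau)\omega_0+\dd\psi_j\big)^n\leqslant\int_{\Sigma_j}e^{F_{j,t}}dV+C_0\tau .
\end{equation}
By (P5), the lower limit of the left hand side is at least $\int_L\langle T^n\rangle-\tau$.

On $\Sigma_j$ we have $e^{F_{j,t}}\leqslant e^{\delta\chi/t}e^{(\psi_j-\varphi_j)/t}$. By Proposition \ref{companion}(2), this has two consequences for fixed $t$. First, the upper limit of the integral over $\Sigma_j\setminus O$ is at most $e^{-\delta/t}V$. Second, $\mathbf 1_{\Sigma_j}e^{F_{j,t}}$ is bounded in $L^2$, so the upper limit of the integral over $\Sigma_j\cap O$ is at most $\int_Oe^{F_{\infty,t}}dV$. Combining this with \eqref{keylimit} and \eqref{sigma}, we have
\[
\int_L\langle T^n\rangle\leqslant e^{Kt}\int_Oe^{F_*}dV+e^{-\delta/t}V+(C_0+1)\tau .
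\]
We let $t\to0$ and then $\tau\to0$. The proposition follows from the regularity of both measures.
\end{proof}

Let $H_j$ and $H$ be the Hermitian endomorphisms which represent $\omega_j$ and $T_{\ac}$ with respect to $\omega_0$. By Lemma \ref{ac} and Proposition \ref{density},
\begin{equation}\label{liminf}
\liminf_j\det H_j\geqslant\det H\quad\text{almost everywhere.}
\end{equation}

\begin{lem}\label{measure}
$\det H_j\to\det H$ in measure on $X$, and $H_j\to H$ in measure on $\{\det H>0\}$.
\end{lem}

\begin{proof}
By Lusin's theorem, up to a set of arbitrarily small volume, $X$ is the union of compact sets $L_+\subset\{\det H>0\}$ and $L_0\subset\{\det H=0\}$ on which $H$ is continuous and on which the singular part of $T$ has no mass. Let $L$ be one of them. A continuous positive definite Hermitian endomorphism $P$ on $L$ extends to one on $X$, and the positive measures $\tr(PH_j)dV$ converge weakly. Since $L$ is closed,
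\begin{equation}\label{usc}
\limsup_j\int_L\tr(PH_j)dV\leqslant\int_L\tr(PH)dV .
\end{equation}

On $L_+$ take $P=H^{-1}$, and put $D_j=\det(H^{-1}H_j)^{1/n}$. The function
\[
Q_j=\tr(H^{-1}H_j)-n\min\{1,D_j\}
\]
is non-negative. By \eqref{liminf}, $\min\{1,D_j\}\to1$ almost everywhere, so \eqref{usc} gives $\int_{L_+}Q_j\,dV\to0$. Along any subsequence with $Q_j\to0$ almost everywhere, we have $\tr(H^{-1}H_j)\to n$ and $\liminf D_j\geqslant1$. The equality case of the arithmetic-geometric mean inequality then forces $H_j\to H$. Hence $H_j\to H$ in measure on $L_+$.

On $L_0$ take $P=\det(H+s)^{1/n}(H+s)^{-1}$ with $s>0$. Since $\det P=1$, we have $n(\det H_j)^{1/n}\leqslant\tr(PH_j)$, and \eqref{usc} gives
\[
\limsup_j\int_{L_0}(\det H_j)^{1/n}dV\leqslant\int_{L_0}\det(H+s)^{1/n}dV .
\]
The right hand side tends to $0$ as $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
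Lemma \ref{measure} gives the convergence in (1). It also gives $e^{F_*}\leqslant\det H$ almost everywhere. Therefore
\[
T_{\ac}^n\leqslant\langle T^n\rangle\leqslant e^{F_*}dV\leqslant T_{\ac}^n ,
\]
and (1) is proved.

For (2), assume that $T_{\ac}^n\neq0$ and fix one small $t$ in Proposition \ref{lower}. By \eqref{key}, \eqref{barrier} and Proposition \ref{companion}(1),
\[
F_j\geqslant\frac{\psi_j-\varphi_j}t-A\psi_j+A\rho_j-C\geqslant A\rho_j-C' .
\]
So $F_j$ is locally uniformly bounded from below outside $Z$, and $\det H>0$ almost everywhere. Now (2) follows from Lemma \ref{measure}.

For (3), fix a small $t$. By Lemma \ref{upper} and (P2), $e^{F_{j,t}}\leqslant e^{(C-\varphi_j)/t}$ is bounded in $L^2$, so it converges in $L^1$. By \eqref{MA} and \eqref{keylimit},
\[
\int_X\big(\omega_0-t\Ric(\omega_0)\big)^n=\int_Xe^{F_{\infty,t}}dV\leqslant e^{Kt}\int_XT_{\ac}^n .
\]
Letting $t\to0$, we get $\int_XT_{\ac}^n\geqslant V=\lim_j\int_X\omega_j^n$. Non-negative functions which converge in measure without loss of mass converge in $L^1$. This proves (3).
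\end{proof}

\section{Semicontinuity}\label{semi}

In this section, we prove Theorem \ref{closed}. Write $\omega=T|_U$ and $\omega^n=e^FdV$. Then $\varphi$ is smooth on $U$, and $\langle T^n\rangle\neq0$ when $U$ is not empty.

\begin{proof}[Proof of Theorem \ref{closed}]
By Theorem \ref{compact}, $\omega_j\to\omega$ in measure on $U$. The non-negative functions $\tr_\omega\omega_j$ converge to $n$ both in measure and weakly, so they converge in $L^1_{loc}(U)$. They dominate $|\omega_j|_\omega$, and hence $\omega_j\to\omega$ in $L^1_{loc}(U)$.

For the curvature bound, pass to the subsequence of Proposition \ref{lower}. Since $Z$ is nowhere dense, it is enough to prove $R(\omega)\geqslant\kappa$ on $U\setminus Z$. Suppose that this fails. Then there are a closed coordinate ball $\overline B=\{|z|\leqslant1\}\subset U\setminus Z$ and $\sigma>0$ such that
\begin{equation}\label{contra}
R(\omega)\leqslant\kappa-4\sigma\quad\text{on }\overline B .
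\end{equation}
Below, $t$ is small and $j$ is large depending on $t$. The constants $C$ depend on neither. We consider on $\overline B$ the function
\[
b=\varphi+tF+\sigma t^2-\sqrt t\,|z|^4 .
\]

By \eqref{key}, \eqref{barrier} and Proposition \ref{companion}(4), we have $G_{j,t}\geqslant\varphi-Ct\log\frac1t$ on $\overline B$. Therefore, for small $t$,
\begin{equation}\label{boundary}
b\leqslant G_{j,t}\quad\text{on }\partial B .
\end{equation}

Next, we compute the Monge-Amp\`ere measure of $b$. We have
\[
\beta:=\theta_{j,t}+\dd b=\omega-t\Ric(\omega)+(\theta_j-\omega_0)-\sqrt t\,\dd|z|^4 .
\]
We may assume $|\theta_j-\omega_0|_\omega\leqslant t^2$ on $\overline B$. Then $\beta>0$ and
\[
\log\frac{\beta^n}{dV}\geqslant F-tR(\omega)-Ct^2-C\sqrt t\,|z|^2 .
\]
Since $(b-\varphi)/t=F+\sigma t-|z|^4/\sqrt t$ and $|z|^4/\sqrt t-C\sqrt t\,|z|^2\geqslant-C^2t^{3/2}/4$, the assumption \eqref{contra} gives
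\[
\log\frac{\beta^n}{dV}-\frac{b-\varphi}t\geqslant-tR(\omega)-\sigma t-Ct^{3/2}\geqslant-t\kappa+2\sigma t
\]
for small $t$. We fix such a $t$ from now on. With $\Phi=e^{(b-\varphi)/t-t\kappa+2\sigma t}$, we have shown that $\beta^n\geqslant\Phi\,dV$.

To replace $\varphi$ by $\varphi_j$, we add a correction. By Proposition \ref{companion}(2) and (4), the continuous functions $\Phi\,(e^{(\varphi-\varphi_j)/t}-1)_+$ tend to $0$ in $L^2(B)$. Choose smooth positive majorants $g_j$ of them with $\|g_j\|_{L^2(B)}\to0$. By (P3), there are smooth psh functions $v_j\leqslant0$ on $\overline B$ with $(\dd v_j)^n=g_j\,dV$ and $v_j\to0$ uniformly. Then
\begin{equation}\label{sub}
(\beta+\dd v_j)^n\geqslant(\Phi+g_j)dV\geqslant e^{(b-\varphi_j)/t-t\kappa+2\sigma t}dV .
\end{equation}

We claim that $G_{j,t}\geqslant b+v_j$ on $\overline B$ once $\ve_j<2\sigma$. Otherwise, by \eqref{boundary}, the function $G_{j,t}-b-v_j$ has a negative minimum at an interior point. At that point $F_j=(G_{j,t}-\varphi_j)/t<(b-\varphi_j)/t$, so Lemma \ref{super} gives
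\[
(\beta+\dd v_j)^n\leqslant e^{(b-\varphi_j)/t-t\kappa+t\ve_j}dV .
\]
This contradicts \eqref{sub} and proves the claim.

The claim says that
\[
t(F_j-F)\geqslant\sigma t^2-\sqrt t\,|z|^4+v_j+(\varphi-\varphi_j).
\]
By Hartogs' lemma, $\liminf_j\inf_{\overline B}(\varphi-\varphi_j)\geqslant0$. So on the fixed ball $\{|z|^4<\sigma t^{3/2}/4\}$ we have $F_j\geqslant F+\sigma t/2$ for all large $j$. On this ball,
\[
\tr_\omega\omega_j\geqslant ne^{(F_j-F)/n}\geqslant ne^{\sigma t/2n}>n,
\]
which contradicts the weak convergence $\omega_j\to\omega$.
\end{proof}

The bound outside $U$ was used to obtain \eqref{boundary}. We now show that it cannot be dispensed with. The argument is the one behind Lelong's theorem that maximal psh functions are dense.

\begin{proof}[Proof of Proposition \ref{local}]
Write the metric as $\dd\phi$ on a slightly larger ball. The functions $N^{-1}\log|f|$, with $N\in\mathbb N$ and $f\not\equiv0$ holomorphic, are dense in $L^1_{loc}$ among the psh functions on that ball \cite[Theorem 4.2.13]{Ho}. So $\phi$ can be approximated in $L^1$ on the unit ball $B$ by the smooth functions
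\[
w=\frac1{2N}\log(|f|^2+s),\qquad s>0 .
\]
The complex Hessian of $w$ has rank at most one, so $(\dd w)^n=0$ because $n\geqslant2$. For $\delta>0$, there is a smooth strictly psh function $v$ on $\overline B$ with $\det(v_{i\bar k})=\delta^n$ and $v=w$ on $\partial B$, by \cite{CKNS}. The metric $\dd v$ is Ricci-flat. By the comparison principle, $w+\delta(|z|^2-1)\leqslant v\leqslant w$. Thus the functions $v$ also approximate $\phi$ in $L^1(B)$.
\end{proof}

\section{Stability}\label{stab}

In this section, $\omega_0$ is Ricci-flat, so the step \eqref{step} preserves the class and can be taken for every $t>0$. We use the estimate of Guo-Phong-Song-Sturm \cite[Theorem 1.1]{GPSS} in the following form. If $\omega'\in[\omega_0]$ is K\"ahler, and $\omega'^n/dV$ is bounded in $L^2$ and bounded from below by a positive constant, then the Green function of $\omega'$, normalized to have mean zero, has a lower bound depending only on these bounds and $(X,\omega_0)$.

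\begin{proof}[Proof of Theorem \ref{stable}]
Write $\omega=\omega_0+\dd\varphi$ with $\sup_X\varphi=0$, and $\omega^n=e^FdV$. By (P2), we can fix $t>0$ independent of $\omega$ such that $\|e^{-\varphi/t}\|_{L^2}\leqslant C$. Let $\omega'=\omega_0+\dd u$ solve
\[
\omega'^n=e^{F'}dV,\qquad F'=\frac{u-\varphi}t .
\]
At a maximum point of $u$ we have $F'\leqslant0$, so $u\leqslant0$ and $\|e^{F'}\|_{L^2}\leqslant C$. By (P3), the oscillation of $u$ is bounded. Since $V\leqslant e^{\sup u/t}\int_Xe^{-\varphi/t}dV$, we get $u\geqslant-C$, and therefore $F'\geqslant-C$. So the Green function of $\omega'$ is uniformly bounded from below.

The proof of Lemma \ref{super} gives $F\geqslant F'-\ve t$. Since $\Ric(\omega')=-\dd F'=(\omega-\omega')/t$, it follows that
\[
-\Delta_{\omega'}F'=\frac{\tr_{\omega'}\omega-n}t\geqslant\frac nt\big(e^{(F-F')/n}-1\big)\geqslant\frac{F-F'}t\geqslant-\ve .
\]
We add a constant to the Green function to make it non-negative. Green's formula and Jensen's inequality then give
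\[
F'\geqslant\frac1V\int_XF'e^{F'}dV-C\ve\geqslant-C\ve .
\]
Hence $F\geqslant-C\ve$, which is the first inequality.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega$ with respect to $\omega_0$. Since $[\omega]=[\omega_0]$, we have $\int_X\sum_i\lambda_i\,dV=nV$. Using $(\sqrt\lambda-1)^2\leqslant\lambda-1-\log\lambda$, we obtain
\[
\int_X\sum_i(\sqrt{\lambda_i}-1)^2dV\leqslant-\int_XF\,dV\leqslant C\ve .
\]
The second inequality follows from $|\lambda-1|=|\sqrt\lambda-1|(\sqrt\lambda+1)$ and the Cauchy-Schwarz inequality.

Finally, the Ricci-flat metrics in a compact set of K\"ahler classes are uniformly equivalent by Yau's estimates \cite{Ya}. The constants in (P2), (P3) and \cite{GPSS} are uniform over such a family, and so is $C$.
\end{proof}

\end{document}
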